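\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Abel's Equation for Transseries, Term by Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}[pr]{Theorem}
\newtheorem{co}[pr]{Corollary}
\newtheorem{lem}[pr]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[pr]{Remark}
\newtheorem{ex}[pr]{Example}

\newcommand{\Def}[1]{\textbf{\itshape #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathfrak G}
\newcommand{\LP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mg}{\operatorname{mag}}
\newcommand{\expo}{\operatorname{expo}}

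\begin{document}
\maketitle

\begin{abstract}
Edgar proved that every large positive well-based transseries $T\ne x$ of
exponentiality $0$ is conjugate to $x+1$ or $x-1$, and hence has iterates of
all real orders. We give a short proof. Abel's Equation $V\circ T-V=1$ is
linear in $V$, and we solve it one term at a time. The argument uses the
ordering, the exponential, and the defining properties of composition. It
needs no derivatives and no classification of $T$.
\end{abstract}

\section*{Introduction}
Iterates of fractional order for formal power series go back to Cayley
\cite{cayley}. Edgar \cite{frac} took up the question for
\Def{transseries}. Given a large positive transseries $T$, one wants a
homomorphism $s\mapsto T^{[s]}$ from $(\R,+)$ into the composition group, with
$T^{[1]}=T$. His main theorem \cite[Thm.~4.4, Cor.~4.5]{frac} says that a
well-based $T\ne x$ of exponentiality $0$ is conjugate to $x\pm1$, so that
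such a homomorphism exists. We prove these statements, in the same generality,
as Theorem~\ref{abel} and Corollary~\ref{iter}.

Edgar splits $T$ into a ``moderate'' part and a ``deep'' part. He builds an
iteration group for the moderate part from a partial differential equation,
which requires a series of lemmas showing that certain sets of monomials are
well ordered. He then integrates to get an Abel function for that part,
conjugates by it, and removes the deep part with a contraction theorem. Mean
value estimates from \cite{edgarc} connect the stages. Bagayoko \cite{bag}
generalizes Edgar's method to larger fields of series that have a derivation
and Taylor expansions.

None of those stages is needed here. We show that the operator
$\Delta A=A\circ T-A$ does not raise exponential height, that it respects
dominance, and that it attains every dominant term required. Each of these
three lemmas is proved directly from the construction of the transseries.
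Repeatedly cancelling the dominant term of the error then solves $\Delta V=1$.
The terms of $V$ come out in decreasing order, so its support is automatically
well ordered.

Several ingredients are borrowed. The reductions in Section~\ref{s:abel} are
Edgar's, and he uses a height bound like Lemma~\ref{height}. The passage from
approximate to exact solutions is a standard argument for Hahn series;
Kuhlmann \cite{kuhl} gives a general form and applies it to integration. For
series in powers and logarithms, Abel's Equation is solved by successive
correction in \cite{MRRZ}. Lemma~\ref{compare} is a special case of the
monotonicity of composition, due to Edgar \cite{edgarc} and given a short
proof by Mantova \cite{mantova}. The first paragraph of our proof of that
lemma, and its treatment of large monomials, are as in \cite{mantova}; for
small monomials, one inequality replaces Mantova's estimates by derivatives.
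The step that lets us bypass the moderate theory is Lemma~\ref{term}. It is a
difference analogue of asymptotic integration in Hardy fields \cite{ros}.

\subsection*{Review}
Throughout, $\T$ is the ordered field of well-based transseries constructed in
\cite{DMM}. Notation follows \cite{edgar} and \cite[\S2]{edgarc}. The
\Def{magnitude} $\mg A$ of $A\ne0$ is the greatest monomial in its support
$\supp A$. We write $A\prec B$ if $|cA|<|B|$ for all real $c$;
$A\preccurlyeq B$ if $|A|\le|cB|$ for some real $c$; $A\asymp B$ if
$A\preccurlyeq B\preccurlyeq A$; and $A\sim B$ if $A-B\prec B$. We call $A$
\Def{small} if $A\prec1$, \Def{large} if $A\succ1$, and \Def{purely large} if
all its monomials are large. The $k$-fold iterates of $\exp$ and $\log$ are
$\exp_k$ and $\log_k$.

Start from $\G_{-1}=\{1\}$, and for $n\ge-1$ put
\begin{gather*}
  \T_n=\R[[\G_n]],\qquad \E_n=\T_n+\R\log x,\\
  \G_{n+1}=\{\,e^L : L\in\E_n \text{ purely large}\,\}.
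\end{gather*}
Here $\R[[\G_n]]$ is the field of \emph{all} series
$\sum_{\beta<\alpha}c_\beta\m_\beta$, indexed by ordinals, with real
coefficients and strictly decreasing monomials in $\G_n$. So $\G_0=x^\R$, and
$\E_n$ consists of all such series with monomials in $\G_n\cup\{\log x\}$.
Elements of $\bigcup_n\T_n$ are \Def{log-free}. A transseries $A$ has
\Def{depth} at most $M$ if $A\circ\exp_M$ is log-free. These transseries form
a field, and $\T$ is the increasing union of these fields for $M\ge0$. The set
of large positive transseries is $\LP$.

We take the following facts from the construction of $\T$ and its composition
\cite{DMM}. Nothing else is assumed.
\begin{enumerate}
\item[(F1)] The map $\exp$ is an increasing isomorphism from $(\T,+)$ onto
$(\T^{>0},\cdot)$ extending the real exponential. For small $U$, both $e^U$
and $\log(1+U)$ are given by their power series. For $L\in\LP$ we have
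$e^L\succ L^2$.
\item[(F2)] (``Height wins.'') Each $\G_n$ is a convex subgroup of $\G_{n+1}$.
In particular, $\log x$ is the least large monomial in $\E_n$.
\item[(F3)] For $S\in\LP$, the map $A\mapsto A\circ S$ is an $\R$-linear
ordered field embedding of $\T$ into itself. It sends $x$ to $S$, commutes
with $\exp$ and $\log$, and acts termwise on series. Composition is
associative, and $(\LP,\circ)$ is a group with identity $x$ \cite[\S6]{DMM}.
The inverse of $S$ is written $S^{[-1]}$.
\end{enumerate}
If $A\in\T_n$ is positive, then writing $A=a\m(1+U)$ with $a\in\R$,
$\m\in\G_n$, $U\prec1$ shows that $\log A\in\E_n$ and $\sqrt A\in\T_n$.

\section{Motivation and Two Examples}
To solve $\Delta V=1$, start with $V=0$. Look at the error $R=1-\Delta V$,
find a single term $c\m$ with $\Delta(c\m)\sim R$, add it to $V$, and repeat.
The examples below show what to expect. The proofs do not depend on them.

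\begin{ex}
Let $T=x+1+x^{-1}$. The first term is $x$, and it leaves the error $-x^{-1}$.
No power of $x$ will correct this, but $\Delta\log x\sim x^{-1}$. Adding
$-\log x$ leaves an error ${}\sim\frac12x^{-2}$, and we continue to get
\[
  V=x-\log x-\tfrac12x^{-1}+\cdots .
\]
This is why we look for $V$ in $\E_n$ rather than $\T_n$.
\end{ex}

\begin{ex}
Let $T=x+1+e^{-x}+e^{-x^2}$, which is deep in Edgar's sense. Here
$\Delta(e^{-kx})\sim(e^{-k}-1)e^{-kx}$ for $k\ge1$, and
$\Delta(e^{-x^2})\sim-e^{-x^2}$. After the term $x$ come infinitely many terms
$c_ke^{-kx}$. Their sum still leaves an error ${}\sim-e^{-x^2}$, so the
process goes on past stage $\omega$:
\[
  V=x+\frac{e}{e-1}\,e^{-x}+\cdots+e^{-x^2}+\cdots .
\]
\end{ex}

\section{The Log-Free Case}\label{s:logfree}
In this section fix $N\ge0$ and $T\in\T_N$ with $T\sim x$ and $T>x$. Put
\[
  \Delta A=A\circ T-A,\qquad \eta=\Delta\log x=\log(T/x).
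\]
Then $\eta\in\T_N$ is small and positive. By (F3), $\Delta$ is $\R$-linear,
vanishes on $\R$, and satisfies
\begin{gather}
  \supp\Delta A\subseteq\bigcup_{\m\in\supp A}\supp\Delta\m,\label{eq:supp}\\
  \Delta(e^L)=e^L\big(e^{\Delta L}-1\big).\label{eq:exp}
\end{gather}
We give the main argument first. The three lemmas it calls on are proved
directly after it.

\begin{thm}[Log-Free Abel]\label{logfree}
There is a large positive $V\in\E_N$ with $\Delta V=1$.
\end{thm}
\begin{proof}
By transfinite recursion we choose nonzero reals $c_\alpha$ and strictly
decreasing monomials $\m_\alpha\ne1$ in $\E_N$ such that
\[
  \Delta(c_\alpha\m_\alpha)\sim R_\alpha,\qquad\text{where}\quad
  V_\alpha=\sum_{\beta<\alpha}c_\beta\m_\beta,\quad
  R_\alpha=1-\Delta V_\alpha .
\]
Suppose the terms of index less than $\alpha$ have been chosen. Then
$V_\alpha\in\E_N$, so $R_\alpha\in\T_N$ by Lemma~\ref{height}. If
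$R_\alpha=0$, stop. Otherwise, for each $\beta<\alpha$ we have
$V_\alpha-V_\beta\sim c_\beta\m_\beta$, so Lemma~\ref{compare}(b) gives
\[
  R_\beta-R_\alpha=\Delta(V_\alpha-V_\beta)\sim\Delta(c_\beta\m_\beta)
  \sim R_\beta .
\]
That is, $R_\alpha\prec R_\beta$. In particular
$R_\alpha\preccurlyeq R_0=1$, and Lemma~\ref{term} supplies the next term
$c_\alpha\m_\alpha$. For $\beta<\alpha$ we have
$\Delta\m_\alpha\prec\Delta\m_\beta$, so Lemma~\ref{compare}(b) rules out
$\m_\beta\preccurlyeq\m_\alpha$. Thus the monomials still decrease.

The monomials form a set, so the recursion stops at some $\alpha$. Then
$V=V_\alpha$ satisfies $\Delta V=1$. Since $\Delta V\succ\Delta\log x$,
Lemma~\ref{compare}(b) shows $V\succ\log x$. Since $\Delta V>0$,
Lemma~\ref{compare}(a) shows $V>0$.
\end{proof}

\subsection*{Technical Lemmas}

\begin{lem}[Height]\label{height}
$\Delta\E_N\subseteq\T_N$.
\end{lem}
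\begin{proof}
For $-1\le n\le N$, let $\K_n$ be the space of series in $\T_N$ whose large
monomials all lie in $\G_n$. We show $\Delta\E_n\subseteq\K_n$ by induction.
Every $\K_n$ contains $\Delta\log x=\eta$, which settles $n=-1$.

Assume the claim for some $n<N$. Let $\m=e^L\in\G_{n+1}$, where $L\in\E_n$.
Then $\Delta L=P+c+U$ with $P\in\T_n$ purely large, $c\in\R$, and $U\in\T_N$
small. So
\[
  \m\circ T=\m e^{\Delta L}=(\m e^P)\,e^c\,e^U
\]
belongs to $\T_N$ and has magnitude $\m e^P\in\G_{n+1}$. Its large monomials
lie between $1$ and $\m e^P$, hence in $\G_{n+1}$ by (F2). Thus
$\Delta\m\in\K_{n+1}$, and \eqref{eq:supp} gives
$\Delta\E_{n+1}\subseteq\K_{n+1}$.
\end{proof}

\begin{lem}[Comparison]\label{compare}
Let $A,B\in\E_N$, with $B\ne0$ and $B\not\asymp1$.

{\rm(a)} If $B$ is large and positive, then $\Delta B>0$. If $B$ is small and
positive, then $\Delta B<0$.

{\rm(b)} If $A\prec B$, then $\Delta A\prec\Delta B$. The same holds with
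$\preccurlyeq$, $\asymp$, or $\sim$ in place of $\prec$.
\end{lem}
\begin{proof}
In any $\E_n$, the first statement of (a) implies the rest of the lemma.
Indeed, a small positive $B\in\E_n$ lies in the field $\T_n$, so
$(1/B)\circ T>1/B$, and hence $B\circ T<B$. For (b) we may take $B>0$. If
$A\prec B$, then $B+cA\sim B$ for all real $c$. By (a), $\Delta B+c\Delta A$
is nonzero and has the same sign for all $c$, which means
$\Delta A\prec\Delta B$. The other three relations follow on writing
$A=cB+A_1$ with $c\in\R$ and $A_1\prec B$.

We now use induction on $n$. The lemma holds in $\E_{-1}=\R+\R\log x$ because
$\eta>0$. Assume it holds in $\E_n$. It suffices to show, for monomials
$\fa\prec\fb$ in $\E_{n+1}$ with $\fb$ large, that
\begin{equation}\label{eq:mono}
  \Delta\fb>0\qquad\text{and}\qquad\Delta\fa\prec\Delta\fb .
\end{equation}
For then, by \eqref{eq:supp}, a large positive $B\in\E_{n+1}$ with dominant
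term $c\fb$ has $\Delta B\sim c\,\Delta\fb>0$.

Let $L$ range over the positive purely large elements of $\E_n$. In increasing
order, the monomials of $\E_{n+1}$ are: the $e^{-L}$, then $1$, then $\log x$,
then the $e^L$. We know $\Delta1=0$ and $\Delta\log x=\eta>0$. So
\eqref{eq:mono} follows from the next two paragraphs.

\emph{Large monomials.} By the inductive hypothesis, $\Delta L>0$ and
$\Delta L\succcurlyeq\eta$. By \eqref{eq:exp}, $\Delta(e^L)$ is positive and
$\Delta(e^L)\succcurlyeq e^L\Delta L\succ\eta$. If $L_1<L_2$, then $L_2-L_1$
is large and positive, so $e^{L_1}\prec e^{L_2}$ and
$0<\Delta L_1<\Delta L_2$. By \eqref{eq:exp} again,
$\Delta(e^{L_1})\prec\Delta(e^{L_2})$.

\emph{Small monomials.} We show $\Delta(e^{-L})\prec\eta$. Put $\fl=\mg L$ and
$D=\Delta\fl$. By the inductive hypothesis, $D>0$ and $D\asymp\Delta L$. For
any positive $u\in\T$ we have $1-e^{-u}\asymp u/(1+u)$: both sides are
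${}\sim u$ if $u$ is small, and ${}\asymp1$ otherwise. Using \eqref{eq:exp}
and $e^{-L}\prec\fl^{-2}$, we get
\[
  \Delta(e^{-L})\asymp\frac{e^{-L}D}{1+D}
  \prec\frac{D}{\fl^2(1+D)}
  \le\frac{D}{\fl\,(\fl+D)}=-\Delta(1/\fl).
\]
If $\fl=\log x$, then $D=\eta$, so the last fraction is ${}\prec\eta$.
Otherwise $1/\fl\in\E_n$ and $1/\fl\prec\log x$, so $\Delta(1/\fl)\prec\eta$
by the inductive hypothesis.
\end{proof}

\begin{lem}[One Term]\label{term}
Let $R\in\T_N$ with $0\ne R\preccurlyeq1$. There are a real $c\ne0$ and a
monomial $\m\ne1$ in $\E_N$ such that $\Delta(c\m)\sim R$.
\end{lem}
\begin{proof}
Let $\g=\mg R$. It is enough to find $F\in\E_N$ with $\Delta F\asymp\g$. For
then we delete the constant term of $F$ and let $\m$ be the magnitude of what
remains. Lemma~\ref{compare}(b) gives $\Delta\m\asymp R$, and we choose $c$ to
match the leading coefficients.

Since $\g\preccurlyeq1$, Lemma~\ref{compare}(a) gives $0<\g\circ T\le\g$, so
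$\Delta\g\preccurlyeq\g$. If $\Delta\g\asymp\g$, take $F=\g$. If
$\g\asymp\eta$, take $F=\log x$.

In the remaining case, $\Delta\g\prec\g$, and $L=\log(\g/\eta)\in\E_N$ is
large. From $\eta\prec\log x$ and Lemma~\ref{compare}(b) we also have
$\Delta\eta\prec\eta$. Therefore
\[
  \Delta L=\log\Big(1+\frac{\Delta\g}{\g}\Big)
  -\log\Big(1+\frac{\Delta\eta}{\eta}\Big)\prec1 .
\]
By Lemmas \ref{height} and~\ref{compare}(a), $\Delta L$ is a nonzero element
of $\T_N$. Define positive elements of $\T_N$ by
\[
  Q=\frac{|\Delta L|}{\eta},\qquad F=\frac{\g}{|\Delta L|}=\frac{e^L}{Q}.
\]
Now $e^{-|L|/2}=(\g/\eta)^{\pm1/2}$ lies in $\T_N$, and
$e^{-|L|/2}\prec\log x\preccurlyeq L$. Apply $\Delta$ to these relations. By
\eqref{eq:exp} and Lemma~\ref{compare}(b),
\[
  e^{-|L|/2}\,\Delta L\asymp\Delta\big(e^{-|L|/2}\big)
  \prec\eta\preccurlyeq\Delta L .
\]
This says $1\preccurlyeq Q\prec e^{|L|/2}$. As $L$ is large, it follows that
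$|\log Q|\le|L|/2$, so $\log F=L-\log Q\asymp L$. Since $\log F\in\E_N$,
Lemma~\ref{compare}(b) gives $\Delta\log F\asymp\Delta L\prec1$. Finally, by
\eqref{eq:exp},
\[
  \Delta F\sim F\,\Delta\log F\asymp F\,\Delta L\asymp\g.\qedhere
\]
\end{proof}

\section{Abel's Equation}\label{s:abel}
For $T\in\LP$ write $T_k=\log_k\circ\,T\circ\exp_k$. By definition, $T$ has
\Def{exponentiality}~$0$, written $\expo T=0$, if $T_k\sim x$ for all
sufficiently large $k$.

\begin{pr}\label{conj}
Let $T\in\LP$ with $\expo T=0$ and $T>x$. For all sufficiently large $k$, the
conjugate $T_k$ is log-free, $T_k\sim x$, and $T_k>x$.
\end{pr}
\begin{proof}
Both right composition and $\log$ preserve order, so $T_k>x$ for all $k$. Once
$T_k=x(1+U)$ with $U$ small, we have
\[
  T_{k+1}=x+\log(1+U\circ\exp).
\]
If $T_k$ has depth at most $M$, then so does $U$, and the formula shows that
$T_{k+1}$ has depth at most $\max(M-1,0)$. So the depth is eventually $0$.
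\end{proof}

\begin{thm}[General Abel; Edgar]\label{abel}
Suppose $T\in\LP$ has exponentiality $0$.
{\rm(i)}~When $T>x$, some $V\in\LP$ satisfies $V\circ T\circ V^{[-1]}=x+1$.
{\rm(ii)}~When $T<x$, some $V\in\LP$ satisfies $V\circ T\circ V^{[-1]}=x-1$.
\end{thm}
\begin{proof}
(i) Take $k$ as in Proposition~\ref{conj}. Theorem~\ref{logfree} gives
$W\in\LP$ with $W\circ T_k=W+1$. Then $V=W\circ\log_k\in\LP$ satisfies
\[
  V\circ T=W\circ T_k\circ\log_k=V+1 .
\]

(ii) Compose $T<x$ on the right with $T^{[-1]}$ to get $x<T^{[-1]}$. In the
same way, $T_k\sim x$ gives $x\sim(T_k)^{[-1]}=(T^{[-1]})_k$. So (i) applies
to $T^{[-1]}$, and $V\circ T^{[-1]}\circ V^{[-1]}=x+1$ for some $V\in\LP$.
Invert both sides.
\end{proof}

\begin{co}[Edgar]\label{iter}
Every $T\in\LP$ of exponentiality $0$ has a real iteration group: there are
$T^{[s]}\in\LP$, for $s\in\R$, with $T^{[0]}=x$, $T^{[1]}=T$, and
$T^{[s]}\circ T^{[t]}=T^{[s+t]}$.
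\end{co}
\begin{proof}
If $T=x$, put $T^{[s]}=x$. Otherwise put
$T^{[s]}=V^{[-1]}\circ(x\pm s)\circ V$, with $V$ and the sign taken from
Theorem~\ref{abel}.
\end{proof}

\begin{re}
For $T>x$ we solved $V\circ T=V+1$ without inverting any transseries other
than $\exp_k$. For such $T$, this answers the first half of
\cite[Question~4.6]{frac}, which asks whether Abel's Equation can be solved
before inverses are known to exist.
\end{re}

\begin{re}
The well-based setting is used in forming the sums $V_\alpha$. It is
essential, since the theorem fails for grid-based transseries
\cite[Ex.~4.8]{frac}. Edgar's results on when the iterates have a common
support \cite[\S3]{frac} concern a separate question, and are neither used nor
reproved here.
\end{re}

\section{Uniqueness}
Lemma~\ref{compare} also yields the uniqueness statement
\cite[Cor.~5.2]{frac} for the solutions just constructed.

\begin{pr}
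Let $T\in\LP$ with $\expo T=0$ and $T\ne x$. If $A\in\T$ and $A\circ T=A$,
then $A\in\R$. Hence $V$ in Theorem~\ref{abel} is determined up to an additive
real constant, and the iterates defined in the proof of Corollary~\ref{iter}
do not depend on the choice of $V$.
\end{pr}
\begin{proof}
Replacing $T$ by its inverse if necessary, assume $T>x$. Take $k$ as in
Proposition~\ref{conj}, so large that $B=A\circ\exp_k$ is log-free too. Choose
$N$ with $T_k,B\in\T_N$, and let $c$ be the constant term of $B$. Then
$(B-c)\circ T_k=B-c$ and $B-c\not\asymp1$. Lemma~\ref{compare}(a), applied
with $T_k$ in place of $T$, forces $B-c=0$. So $A=c$.

The difference of two choices of $V$ is such an $A$. Replacing $V$ by
$(x+c)\circ V$ leaves $V^{[-1]}\circ(x\pm s)\circ V$ unchanged, because
translations commute.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bag}
V. Bagayoko, Ordered groups of formal series, and a conjugacy problem.
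arXiv:2509.09186 (2025).

\bibitem{cayley}
A. Cayley, On some numerical expansions.
\emph{Quart. J. Pure Appl. Math.} \textbf{3} (1860) 366--369.

\bibitem{DMM}
L. van den Dries, A. Macintyre, D. Marker, Logarithmic-exponential series.
\emph{Ann. Pure Appl. Logic} \textbf{111} (2001) 61--113.

\bibitem{edgar}
G. A. Edgar, Transseries for beginners.
\emph{Real Anal. Exchange} \textbf{35} (2010) 253--310.

\bibitem{edgarc}
G. A. Edgar, Transseries: composition, recursion, and convergence.
arXiv:0909.1259 (2009).

\bibitem{frac}
G. A. Edgar, Fractional iteration of series and transseries.
\emph{Trans. Amer. Math. Soc.} \textbf{365} (2013) 5805--5832.
Numbering follows the preprint, arXiv:1002.2378.

\bibitem{kuhl}
F.-V. Kuhlmann, Maps on ultrametric spaces, Hensel's Lemma, and differential
equations over valued fields. arXiv:1003.5677 (2010).

\bibitem{mantova}
V. Mantova, Monotonicity and a Taylor approximation theorem for transseries.
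arXiv:2601.07747 (2026).

\bibitem{MRRZ}
P. Marde\v{s}i\'c, M. Resman, J.-P. Rolin, V. \v{Z}upanovi\'c,
The Fatou coordinate for parabolic Dulac germs. arXiv:1710.01268 (2017).

\bibitem{ros}
M. Rosenlicht, The rank of a Hardy field.
\emph{Trans. Amer. Math. Soc.} \textbf{280} (1983) 659--671.

\end{thebibliography}
\end{document}
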